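# CaTT contexts are finite computads: a proof by forgetting the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamin, Markakis and Sarti proved that the syntactic category of the type theory CaTT is dual to the category of finite computads for weak ω-categories. We give an elementary, self-contained proof. Once the variables of a pasting context are named by their addresses in a tree, terms and cells are the same expressions, generated by the same rules except for one side condition. A counting argument shows that the two side conditions agree. The comparison functor then just forgets the order of a context.

## 1. Introduction

Let $\mathcal S$ be the syntactic category of the type theory CaTT of Finster and Mimram [2]. Let $\mathrm{Comp}$ be the category of computads of Dean, Finster, Markakis, Reutter and Vicary [3]. We use both in the form given in [1, §§2–3].

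**Theorem** (Benjamin–Markakis–Sarti [1, §6]). *There is a morphism of categories with families $R\colon\mathcal S\to\mathrm{Comp}^{\mathrm{op}}$, given by the recursion of [1, Fig. 7]. It is fully faithful, its essential image consists of the finite computads, and its components $R^{\mathrm{Ty}}$ and $R^{\mathrm{Tm}}$ on types and terms are invertible.*

**The known proof.** The only proof I know is the one in [1], which the recent papers [6, 7] cite. It has three parts.

1. It matches pasting contexts with Batanin trees through finite globular sets, globular cardinals and zigzag sequences. This uses the semantics of the auxiliary type theory GSeTT and [4, Propositions 40 and 42, Lemma 45].
2. It constructs $R$ by mutual induction, using representability, pushouts and the support lemma [3, Corollary 4.2, Proposition 6.3, Lemma 7.3], as well as [5, Lemma 76].
3. It proves functoriality, faithfulness and fullness by three further mutual inductions, and finds the essential image by a pushout argument.

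**What is new.** The contribution is a simpler proof of the whole theorem, for the same functor $R$.

- Part 1 is replaced by one observation: a pasting context is the lexicographic list of the positions of a tree (Lemma 1).
- The mutual inductions of parts 2 and 3 disappear, because $R$ is the identity on types, terms and substitutions.
- What remains is to compare CaTT's variable condition with the recursive definition of a full sphere. This step is only outlined in [1]. We prove it from the definitions in Section 4.

None of the results listed in parts 1–3 is used. We take for granted only that the definitions make sense: $\mathcal S$ is a category with families, and $\mathrm{Comp}$ is a category whose morphisms act on cells compatibly with boundaries.

**Credit.** Addressing the nodes of a tree by words is classical [10]. Positions are Berger's sectors [11], and Rice [8] indexes the variables of tree contexts by paths. The chains in Lemma 3 follow Steiner's linearisation of ω-categories [9]. Statements close to Propositions 5 and 6 occur in [3, §7] and [5], and I claim no novelty for those statements. Sorting generators by dimension is used for globular sets in [2, Proposition 11].

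## 2. Pasting contexts are trees

### Raw syntax

Types and terms are the expressions
$$A::=\ast\mid u\to_A v,\qquad u::=x\mid \mathrm{coh}_{\Gamma,A}[f].$$
Here $\Gamma$ is a list of declarations $x:A_x$, and $f$ assigns a term to each variable of $\Gamma$. As in [1], contexts, including those in subscripts, are taken up to renaming of variables.

Substitution and variable sets are defined componentwise on types. On terms they are
$$x[g]=g(x),\qquad \mathrm{coh}_{\Gamma,A}[f][g]=\mathrm{coh}_{\Gamma,A}[\,p\mapsto f(p)[g]\,],$$
$$\mathrm{Var}(x)=\{x\},\qquad \mathrm{Var}(\mathrm{coh}_{\Gamma,A}[f])=\textstyle\bigcup_p\mathrm{Var}(fp).$$

Put $\dim\ast=-1$ and $\dim(u\to_Av)=\dim A+1$. A term $u$ of type $A$ has dimension $\dim A+1$, and we write
$$V(u)=\mathrm{Var}(u)\cup\mathrm{Var}(A).$$
If $A$ is $a\to b$, we write $su=a$ and $tu=b$.

### Trees and positions

Identify a Batanin tree $B=\mathrm{br}[B_1,\dots,B_r]$ with its set of nodes, written as words. The root is the empty word, and the children of $w$ are $w\cdot1,\dots,w\cdot\deg w$. The dimension of $B$ is the greatest length of a node.

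A node $w$ of length $n$ has a *column* of $n$-dimensional *positions*
$$w\cdot0,\quad w\cdot 1,\quad\dots,\quad w\cdot\deg w.$$
Sources and targets of positions are
$$s(w\cdot j\cdot i)=w\cdot(j-1),\qquad t(w\cdot j\cdot i)=w\cdot j.$$
Let $S_k$ consist of all positions of dimension less than $k$, together with the first position of each $k$-dimensional column. Define $T_k$ in the same way with last positions. For $k\ge\dim B$, both sets contain all positions.

This is the definition $\mathrm{Pos}(B)=\bigvee_i\Sigma\,\mathrm{Pos}(B_i)$ written out: its $0$-cells are $0,\dots,r$, and its other cells are the $i\cdot p$ with $p\in\mathrm{Pos}(B_i)$. Likewise $S_k$ and $T_k$ are the images of the source and target inclusions $s_k^B$ and $t^B_k$. Indeed, $s_0^B$ and $t_0^B$ pick $0$ and $r$, while $s^B_{k+1}=\bigvee_i\Sigma s_k^{B_i}$ and $t^B_{k+1}=\bigvee_i\Sigma t_k^{B_i}$.

Give a position $p$ the type $A_p=\ast$ in dimension $0$, and $A_p=(sp\to_{A_{sp}}tp)$ otherwise. Let $\Gamma_B$ list the declarations $p:A_p$ in lexicographic order, with prefixes first. Every position comes after its source and target, which have the same type, so $\Gamma_B$ is a valid context.

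For example, $\mathrm{br}[\mathrm{br}[\mathrm{br}[\,]],\mathrm{br}[\,]]$ has positions $0,1,10,11,110,2,20$. In this order they form the context
$$x:\ast,\quad y:\ast,\quad f:x\to y,\quad g:x\to y,\quad \alpha:f\to g,\quad z:\ast,\quad h:y\to z.$$

### Pasting contexts

The pasting contexts of CaTT are generated by four rules.

- **(pss)** $(x:\ast)\vdash_{\rm ps}x:\ast$.
- **(pse)** From $\Gamma\vdash_{\rm ps}x:A$, infer $(\Gamma,\,y:A,\,f:x\to_Ay)\vdash_{\rm ps}f:x\to_Ay$, with $y,f$ fresh.
- **(psd)** From $\Gamma\vdash_{\rm ps}f:x\to_Ay$, infer $\Gamma\vdash_{\rm ps}y:A$.
- **(ps)** If $\Gamma\vdash_{\rm ps}x:\ast$, then $\Gamma$ is a pasting context.

The boundaries $\partial_k^\pm\Gamma$ start as $(x:\ast)$ and change only at (pse). If $\dim y<k$, both gain $y$ and $f$. If $\dim y=k$, the last entry of $\partial_k^+$ is replaced by $y$, and $\partial^-_k$ is unchanged. If $\dim y>k$, neither changes. (In [1] these cases are printed with $\dim A$ for $\dim y$, which must be read in the convention $\dim\ast=0$ of [2].)

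**Lemma 1.**

1. *Up to renaming, the pasting contexts are exactly the $\Gamma_B$.*
2. *$\partial_k^-\Gamma_B$ and $\partial_k^+\Gamma_B$ are the sublists of $\Gamma_B$ on $S_k$ and $T_k$.*
3. *Every isomorphism $\mathrm{Pos}(B)\to\mathrm{Pos}(B')$ is an identity. In particular, the tree and the renaming in (1) are unique.*

*Proof.* (1) Let $m$ be the lexicographically last node of $B$, so that $m\cdot0$ is the last position. Call the nonempty prefixes of $m\cdot 0$ *exposed*. They are the words $x=w\cdot\deg w$ with $w$ a prefix of $m$. The words that can be added to $B$ as a new last node are the $y=w\cdot(\deg w+1)$, for the same $w$. For corresponding $x$ and $y$,
$$\Gamma_{B\cup\{y\}}=(\Gamma_B,\ y:A_x,\ y\cdot0:x\to_{A_x}y).$$

Consider the judgements $\Gamma_B\vdash_{\rm ps}x:A_x$ with $x$ exposed. Rule (pss) gives the one for the one-node tree. Rule (pse) passes from $(B,x)$ to $(B\cup\{y\},y\cdot0)$. Rule (psd) deletes the last letter of $x$. So every derivable judgement has this form. Conversely, all of them are derivable by induction on the size of $B$, since deleting the last node of a tree with more than one node leaves a tree. Every tree has an exposed $0$-position, so (ps) yields exactly the $\Gamma_B$.

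(2) This is clear for the one-node tree. Now add $y$ as above. If $\dim y<k$, both $S_k$ and $T_k$ gain $y$ and $y\cdot 0$. If $\dim y>k$, neither changes. If $\dim y=k$, then $S_k$ is unchanged and $y$ replaces $x$ in $T_k$. As a prefix of the last position, $x$ was the last position of dimension at most $k$. So it is the entry that the recursion replaces.

(3) The position $w\cdot0$ is the only one that has target $w$ (or dimension $0$, if $w$ is empty) and is not itself a target. For $j\geq1$, the position $w\cdot j$ is the common target of the positions with source $w\cdot(j-1)$. So an isomorphism fixes every word, by lexicographic induction. ∎

From now on we write every pasting context in a subscript as $\Gamma_B$, and abbreviate $\mathrm{coh}_{\Gamma_B,A}$ to $\mathrm{coh}_{B,A}$.

## 3. One set of rules for both sides

Let $C$ be any set of declarations $x:A_x$ with distinct variables. Consider the following rules.

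- **(obj)** $C\vdash\ast$.
- **(arr)** If $C\vdash A$, $C\vdash u:A$ and $C\vdash v:A$, then $C\vdash u\to_Av$.
- **(var)** $C\vdash x:A_x$ for each declaration in $C$.
- **(coh)** Suppose that $\Gamma_B\vdash a:A$ and $\Gamma_B\vdash b:A$, and that $E=(a\to_Ab)$ satisfies a *side condition* over $B$. If $C\vdash fp:A_p[f]$ for every position $p$ of $B$, then $C\vdash\mathrm{coh}_{B,E}[f]:E[f]$.

A *map* $f\colon C\to C'$ assigns to each variable $x$ of $C$ a term with $C'\vdash fx:A_x[f]$.

We use two side conditions. By Lemma 1(2), the one of CaTT reads as follows, where $d=\dim B$.

> **(V)** Either $V(a)=V(b)=\mathrm{Pos}(B)$, or else $d\ge1$, $V(a)=S_{d-1}$ and $V(b)=T_{d-1}$.

For the other, count the top-dimensional variables of a term by the formal sum
$$c(x)=x,\qquad c(\mathrm{coh}_{B,E}[f])=\sum_{\dim p=\dim E+1}c(fp).$$
The set of variables occurring in $c(u)$ is the support $\operatorname{supp}u$ of [1, §3]. An $n$-dimensional type $a\to_Ab$ is *full* over $B$ if

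- $\operatorname{supp}a$ is the set of $n$-positions in $S_n$,
- $\operatorname{supp}b$ is the set of $n$-positions in $T_n$, and
- $A$ is $\ast$ or is full.

The side condition for computads is:

> **(F)** $E$ is full over $B$, and $\dim B\le\dim E+1$.

Write $\vdash_V$ and $\vdash_F$ for the two resulting systems. In both, derivations remain valid when $C$ is enlarged. Give a judgement the dimension of the term or type it asserts to be valid. Under (F), no premise has larger dimension than its conclusion. Hence:

> **(†)** A $\vdash_F$-derivation of an $n$-dimensional judgement uses only declarations of $C$ of dimension at most $n$.

The next lemma unfolds each of the two definitions separately.

**Lemma 2.**

1. *A valid CaTT context is a finite list of declarations in which each $A_x$ is $\vdash_V$-derivable from the declarations before $x$. Its types and terms are the $\vdash_V$-derivable ones. The substitutions $\Delta\to\Gamma$ are the $\vdash_V$-maps $\Gamma\to\Delta$.*
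2. *A computad is a set $C$ of declarations with $C\vdash_FA_x$ for all $x$. Its spheres and cells are the $\vdash_F$-derivable types and terms, the boundary of a cell being its type. Morphisms of computads are the $\vdash_F$-maps.*

*In both cases identities are $x\mapsto x$, and morphisms act and compose by substitution.*

*Proof.* (1) CaTT consists of our four rules, stated for valid contexts and valid substitutions, together with rules that build these from the empty list one entry at a time. The context $(\Gamma,x:A)$ is valid when $\Gamma\vdash A$ and $x$ is fresh. A valid substitution $f$ from $\Delta$ to $\Gamma$ extends to this context by $x\mapsto u$ when $\Delta\vdash u:A[f]$. Since $A_x$ mentions only variables before $x$, iterating these rules gives the stated descriptions. Lemma 1 puts CaTT's rule (coh) in the form above.

(2) We recall the definition, which is by induction on $n$, starting from a single $(-1)$-sphere.

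- An $n$-computad is an $(n-1)$-computad with a set of new generators $x$, each with an attaching $(n-1)$-sphere $A_x$.
- Its $n$-cells are inductively generated by two constructors. The cell $\mathrm{var}\,x$ has boundary $A_x$. For $n\geq 1$, the cell $\mathrm{coh}(B,E,f)$ has boundary $f(E)$. Here $\dim B\le n$, $E$ is a full $(n-1)$-sphere of $\mathrm{Free}\,\mathrm{Pos}(B)$, and $f$ is a morphism from $\mathrm{Free}\,\mathrm{Pos}(B)$ to the given $n$-computad.
- An $n$-sphere is a pair of $n$-cells with the same boundary.
- A morphism $g$ is a morphism of $(n-1)$-computads together with an $n$-cell $gx$ of boundary $g(A_x)$ for each new generator $x$. It acts by $\mathrm{var}\,x\mapsto gx$ and $\mathrm{coh}(B,E,f)\mapsto\mathrm{coh}(B,E,g\circ f)$, where $(g\circ f)(p)=g(fp)$.

Computads and their morphisms are compatible sequences of these, one for each $n$. We regard generators of different dimensions as distinct.

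Now change notation. Write $\ast$ for the $(-1)$-sphere, and $u\to_Av$ for a pair $(u,v)$ with common boundary $A$. Write $x$ for $\mathrm{var}\,x$, and $\mathrm{coh}_{B,E}[f]$ for $\mathrm{coh}(B,E,f)$. This loses no information, because a morphism is the family of its values on generators.

In this notation, $\mathrm{Free}\,\mathrm{Pos}(B)$ is the set of declarations of $\Gamma_B$, and the action of a morphism is substitution. The clauses for $n$-cells, $n$-spheres and morphisms are, respectively, (var) and (coh), (arr), and the definition of a map. By (†), declarations of higher dimension add no derivations in dimension $n$. So the description holds in every dimension, by induction on $n$. ∎

## 4. The side conditions agree

In this section, cells and spheres are those of the computads $\Gamma_B=\mathrm{Free}\,\mathrm{Pos}(B)$.

Let $f$ be a morphism, and let $f_*$ be the linear extension of $x\mapsto c(fx)$. Induction on expressions gives $\mathrm{Var}(e[f])=\bigcup_{x\in \mathrm{Var}(e)}\mathrm{Var}(fx)$ for every type or term $e$, and the analogous formula for $c$. Thus
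$$V(u[f])=\bigcup_{x\in V(u)}\mathrm{Var}(fx),\qquad c(u[f])=f_*c(u).\tag{1}$$

For a position $p$, the set $V(p)$ consists of $p$ and its iterated sources and targets. For $u=\mathrm{coh}_{D,E}[f]$ we have $V(u)=\bigcup_pV(fp)$, since both sides equal $\bigcup_p\mathrm{Var}(fp)$. Here $\dim p\le\dim u$ by (F). Induction on $u$ therefore gives:

> **(‡)** For an $n$-cell $u$, the set $V(u)$ is closed under $s$ and $t$. Its elements have dimension at most $n$, and those of dimension $n$ form $\operatorname{supp}u$.

**Lemma 3.** *For every cell $u$ of $\Gamma_B$, the coefficients of $c(u)$ in any one column sum to at most $1$.*

*Proof.* We use induction on the dimension, for all trees at once. A $0$-cell is a variable, so the claim holds in dimension $0$. Assume it in dimension $n$.

Put $\partial p=tp-sp$ on positions and extend linearly over $\mathbb Z$. We first show, by structural induction, that every $(n+1)$-cell $u$ satisfies
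$$\partial c(u)=c(tu)-c(su).\tag{2}$$
This is clear for a variable. Let $u=\mathrm{coh}_{D,a\to b}[f]$. By fullness and the claim in dimension $n$, $c(a)$ is the sum of the first positions of the $n$-dimensional columns of $D$, each taken once. Likewise $c(b)$ is the sum of the last ones. Since $\dim D\le n+1$, consecutive positions of such a column are joined by exactly one $(n+1)$-position. Telescoping gives
$$c(b)-c(a)=\sum_{\dim p=n+1}(tp-sp).$$
Applying (2) to the cells $fp$, and then using (1), we get
$$\partial c(u)=\sum_{\dim p=n+1}\big(c(f(tp))-c(f(sp))\big)=f_*\big(c(b)-c(a)\big)=c(b[f])-c(a[f]).$$
This is (2).

Now fix a node $w\cdot j$ of $B$ of length $n+1$. Let $\varphi$ add up the coefficients of the positions $w\cdot i$ with $i\ge j$. Then $\varphi(\partial p)$ is $1$ if $p$ lies in the column of the node $w\cdot j$, and is $0$ otherwise. So the coefficients of $c(u)$ in that column sum to
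$$\varphi(\partial c(u))=\varphi(c(tu))-\varphi(c(su))\le\varphi(c(tu))\le1.\qquad∎$$

**Lemma 4.** *For every cell $u$ of $\Gamma_B$ of dimension $n\ge1$,*
$$V(u)\subseteq V(su)\cup\operatorname{supp}u\cup t(\operatorname{supp}u),\qquad V(u)\subseteq V(tu)\cup\operatorname{supp}u\cup s(\operatorname{supp}u).$$

*Proof.* We prove the first inclusion by structural induction. It is clear for a variable. Let $u=\mathrm{coh}_{D,a\to b}[f]$, and let $x\in V(u)$ lie outside $\operatorname{supp}u\cup t(\operatorname{supp}u)$. Choose a position $p$ of $D$ with $x\in V(fp)$. Two moves preserve this property of $p$.

- If $\dim p=n$, replace $p$ by $sp$. This is allowed by the induction hypothesis for $fp$, because $\operatorname{supp}(fp)\subseteq\operatorname{supp}u$.
- If $p=w\cdot j$ has dimension $n-1$ and $j\ge1$, replace $p$ by $p\cdot0$. This is allowed because $fp$ is the target of $f(p\cdot0)$.

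The second move followed by the first takes $w\cdot j$ to $w\cdot(j-1)$. So we may assume that $p\in S_{n-1}(D)$.

Next, every full $k$-sphere $a'\to b'$ over any tree satisfies
$$V(a')=S_k,\qquad V(b')=T_k.\tag{3}$$
Indeed, (‡) and fullness give these equalities in dimensions at least $k$, which settles $k=0$. For $k\geq1$, induction gives $V(a')\supseteq V(sa')=S_{k-1}$. Every other position of dimension less than $k$ is the target of a $k$-position in $S_k$, so it lies in $V(a')$ by (‡). The argument for $b'$ is symmetric.

By (3) we have $p\in V(a)$, so $V(p)\subseteq V(a)$ by (‡). Now (1) gives
$$x\in V(fp)\subseteq V(a[f])=V(su).$$

For the second inclusion, exchange sources and targets, and move to the end of the column. ∎

**Proposition 5.** *An $n$-sphere $u\to v$ of $\Gamma_B$ is full if and only if $V(u)=S_n$ and $V(v)=T_n$.*

*Proof.* One direction is (3). For the other, use induction on $n$. The supports of $u$ and $v$ are as required, by (‡). For $n\geq1$, it remains to show that their common type $a\to b$ is full.

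We have $S_{n-1}\subseteq S_n=V(u)$, and no element of $S_{n-1}$ is an $n$-position or the target of one. So $S_{n-1}\subseteq V(a)$ by Lemma 4. Any further element of $V(a)$ would be an $(n-1)$-position $w\cdot j$ with $j\ge1$. Then $w\cdot0$ and $w\cdot j$ would both occur in $c(a)$, contradicting Lemma 3. Hence $V(a)=S_{n-1}$.

The symmetric argument for $v$ gives $V(b)=T_{n-1}$. So $a\to b$ is full by induction. ∎

**Proposition 6.** *A sphere $u\to v$ of $\Gamma_B$ satisfies (V) if and only if it satisfies (F).*

*Proof.* Let $n=\dim u$ and $d=\dim B$. By Proposition 5, condition (F) says that
$$d\le n+1,\qquad V(u)=S_n,\qquad V(v)=T_n.$$
For $d\le n$, this is the first alternative of (V). For $d=n+1$, it is the second. It remains to show that each alternative forces the corresponding relation between $d$ and $n$.

By (‡), the first alternative forces $d\le n$, and the second forces $d\le n+1$. Suppose the second holds with $1\le d\le n$. Then $u$ and $v$ have empty support, so Lemma 4 gives
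$$S_{d-1}=V(u)=V(su)=V(sv)=V(v)=T_{d-1}.$$
This is false, because some node of length $d-1$ has a child. ∎

## 5. Proof of the theorem

**The systems $\vdash_V$ and $\vdash_F$ have the same derivations.** Use induction on a derivation in either system. Only (coh) needs checking. By induction its premises hold in both systems. So $E$ is a sphere of the computad $\Gamma_B$, and Proposition 6 gives the other side condition.

**Definition of $R$.** For a valid context $\Gamma$, let $R\Gamma$ be its set of declarations. Each $A_x$ is derivable from the earlier declarations, hence from all of them. So $R\Gamma$ is a finite computad, by Lemma 2.

By the same lemma, the types and terms of $\Gamma$ are exactly the spheres and cells of $R\Gamma$, and the substitutions $\Delta\to\Gamma$ are exactly the morphisms $R\Gamma\to R\Delta$. Let $R$ be the identity on all three. Morphisms act and compose by substitution on both sides. Thus $R$ is a fully faithful functor, and $R^{\mathrm{Ty}}$ and $R^{\mathrm{Tm}}$ are natural bijections.

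**Essential image.** List the generators of a finite computad $C$ in order of nondecreasing dimension. By (†), each $A_x$ is derivable from the declarations before $x$. So the list is a valid context $\Gamma$, and $R\Gamma$ is $C$ up to the names of its generators.

**Categories with families.** In [1], the types and terms over a computad $C$ are the morphisms into $C$ from the free computads on globular spheres and disks. By the definition of a map, these amount to spheres and cells of $C$: the images of the top generators determine the rest.

The extension $C.A$ adjoins one generator $x:A$. This is the required pushout, because a map out of it is a map $g$ out of $C$ together with a cell of type $A[g]$. So $R$ preserves the empty context, context extension, the projection and the last variable.

Contexts are taken up to renaming, so we are free to choose their variable names. Name the variables of $(\Gamma,x:A)$, recursively, by the corresponding generators of the chosen extension $R\Gamma.A$. Then the preservation is strict.

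**This is the functor of [1].** The recursion of [1, Fig. 7] says that $R$ preserves the structure just listed, together with $\ast$, $\to$, and empty and extended substitutions. It also says that $R$ translates $\mathrm{coh}_{\Gamma,A}[f]$ by transporting $A$ and $f$ along an isomorphism from the globular set of $\Gamma$ to some $\mathrm{Pos}(B)$. By Lemma 1(3), this isomorphism can only be our renaming of $\Gamma$ to $\Gamma_B$. So our $R$ satisfies that recursion. ∎

## References

1. T. Benjamin, I. Markakis, C. Sarti, *CaTT contexts are finite computads*, Electronic Notes in Theoretical Informatics and Computer Science 4 (MFPS 2024). arXiv:2405.00398.
2. E. Finster, S. Mimram, *A type-theoretical definition of weak ω-categories*, LICS 2017. arXiv:1706.02866.
3. C. J. Dean, E. Finster, I. Markakis, D. Reutter, J. Vicary, *Computads for weak ω-categories as an inductive type*, Advances in Mathematics 450 (2024), 109739.
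4. T. Benjamin, E. Finster, S. Mimram, *Globular weak ω-categories as models of a type theory*, Higher Structures 8(2) (2024), 1–69.
5. T. Benjamin, *A type theoretic approach to weak ω-categories and related higher structures*, PhD thesis, Institut Polytechnique de Paris, 2020.
6. T. Benjamin, C. Champin, I. Markakis, *A type theory for invertibility in weak ω-categories*, arXiv:2602.16602.
7. T. Benjamin, C. Champin, I. Markakis, *Computads with invertible generators for weak ω-categories*, arXiv:2606.30254.
8. A. Rice, *A type-theoretic approach to semistrict higher categories*, PhD thesis. arXiv:2502.17068.
9. R. Steiner, *Omega-categories and chain complexes*, Homology, Homotopy and Applications 6 (2004), 175–200.
10. J. Neveu, *Arbres et processus de Galton–Watson*, Annales de l'Institut Henri Poincaré, Probabilités et Statistiques 22 (1986), 199–207.
11. C. Berger, *A cellular nerve for higher categories*, Advances in Mathematics 169 (2002), 118–175.

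Result numbers in [3], [4] and [5] are those quoted in [1].
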